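\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}\newcommand{\PP}{\mathbb P}\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}\newcommand{\cY}{\mathcal Y}
\newcommand{\bH}{\mathbf H}\newcommand{\bL}{\mathbf L}\newcommand{\sT}{\mathsf T}
\newcommand{\kbar}{{\bar k}}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Ku}{Ku}

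\begin{document}

\title[The integral Tate conjecture for Gushel--Mukai varieties]{The integral Tate conjecture for even dimensional Gushel--Mukai varieties in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the integral Tate conjecture, in all codimensions, for Gushel--Mukai fourfolds and sixfolds over finite fields. The cycles are defined over the given field, the characteristic $p$ is arbitrary, and the coefficient prime $\ell$ may equal $p$. Over any finitely generated field of characteristic $p$, all integral Tate classes are algebraic over the algebraic closure. Invariant classes come from cycles over the ground field if $\ell\nmid 2p$, and this can fail for $\ell=2$. The proof combines the Kuga--Satake method with a descent theorem for cycles in characteristic $0$.
\end{abstract}

\maketitle

\section{Introduction}

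\subsection{}
A Gushel--Mukai (GM) variety is a smooth intersection, of the expected dimension, of the cone over $\mathrm{Gr}(2,5)$ with a linear space and a quadric. In dimensions $4$ and $6$ its middle cohomology is of K3 type. Fu and Moonen \cite{FM} proved the Tate conjecture for these varieties over finitely generated fields of characteristic $p\geq5$. Their theorem has rational coefficients and gives cycles over the algebraic closure. Its crystalline part concerns finite fields. We prove the conjecture with integral coefficients and for all $p$, and we control the field of definition of the cycles.

Let $f\colon X\to\operatorname{Spec}k$ be smooth and projective, with $k$ finitely generated over $\FF_p$. Put
\[
\Tate^i_\ell(X/k)=H^{2i}\bigl(X_\kbar,\ZZ_\ell(i)\bigr)^{\Aut(\kbar/k)}\qquad(\ell\neq p).
\]
Let $\Tate^i_p(X/k)$ be the group of global sections of the crystal $R^{2i}f_{\mathrm{crys},*}\cO$ on which Frobenius acts as $p^i$. For finite $k$ this is $H^{2i}_{\mathrm{crys}}(X/W(k))^{\varphi=p^i}$.

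\begin{theorem}\label{main}
Let $X$ be a GM variety of dimension $4$ or $6$ over a finitely generated field $k$ of characteristic $p>0$. Let $i\geq0$, and let $\ell$ be a prime, possibly equal to $p$.
\begin{enumerate}
\item The cycle class map
\[
\CH^i(X_\kbar)\otimes\ZZ_\ell\longrightarrow\varinjlim_{k'/k\ \mathrm{finite}}\Tate^i_\ell(X_{k'}/k')
\]
is surjective. For $\ell\neq p$ the Galois representation $H^\bullet(X_\kbar,\QQ_\ell)$ is semisimple.
\item If $k$ is finite, or if $\ell\nmid 2p$, then
\[
\CH^i(X)\otimes\ZZ_\ell\longrightarrow\Tate^i_\ell(X/k)
\]
is surjective.
\end{enumerate}
\end{theorem}

For every $p$, and in both dimensions, the map in (2) can fail to be surjective when $k$ is infinite and $\ell=2$ (Proposition~\ref{counter}). The one case of (2) that we do not decide is that of an infinite field with $\ell=p$ odd.

\subsection{}
The proof of (1) follows the strategy of Madapusi Pera \cite{MP}, as adapted in \cite{FM}: Tate classes are spanned by special endomorphisms of a Kuga--Satake variety, and these are lifted to characteristic $0$. There we use the integral Hodge conjecture. Perry \cite{Pe} proved it for GM fourfolds and bounded its defect for sixfolds. Corollary~\ref{IHC} settles the sixfold case. For cubic fourfolds with $p\geq5$ and $\ell\ne p$, the analogue of (1) is due to Charles and Pirutka \cite{CP}.

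The condition $p\geq5$ in \cite{FM} comes mainly from calculations on the Grassmannian. We replace these by an induction on linear sections, starting from a vanishing theorem of Petrov \cite{Pt}. No information on global vector fields is needed. We then show, by the method of Deligne \cite{De} and Ogus \cite{Og} for K3 surfaces, that a primitive class deforms along a regular divisor which is flat over $\ZZ_p$.

\subsection{}
For finite $k$, this regularity lets us lift $X$ and an invariant class to a $p$-adic field with residue field $k$. It remains to find a cycle without enlarging the residue field. For a fourfold, we parametrize cycles by a moduli space of stable objects of Perry, Pertusi and Zhao \cite{PPZ}. We find points on it from the trace formula and a theorem of Kuhlmann \cite{Ku}. No good model of the moduli space is required. Related questions on residue degrees of points are studied by Wittenberg \cite{Wi}.

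Sixfolds are reduced to fourfolds by a relation in the Grothendieck ring of varieties, which retains integral information. It is a counterpart of the duality of Kuznetsov and Perry \cite{KP}, and is proved by a double count like the one in \cite{BCP}.

\section{Generalities on Gushel--Mukai varieties}\label{basics}

\subsection{}
Throughout, $n=2m\in\{4,6\}$, and Chow groups have integral coefficients. Let $G=\mathrm{Gr}(2,V_5)$, with tautological bundle $\cU$ and affine cone $\hat G\subset\wedge^2V_5$. Put $G^\vee=\mathrm{Gr}(2,V_5^\vee)$.

A \emph{presentation} over a field $k$ consists of a vector space $W$ of dimension $n+5$, a linear map $\mu\colon W\to\wedge^2V_5$ with kernel of dimension at most $1$, and a quadratic form $q$ on $W$, such that
\[
X=B\cap\{q=0\},\qquad B=\PP(\mu^{-1}\hat G),
\]
is smooth of dimension $n$. A GM variety over $k$ is a variety that has a presentation over $\kbar$. We allow characteristic $2$. The variety is \emph{of Mukai type} if $\mu$ is injective, and \emph{of Gushel type} otherwise. Smoothness forces $X$ to avoid $\PP(\ker\mu)$, so there is a morphism $\gamma\colon X\to G$.

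The minimal resolution of the coordinate ring of $X$ is the tensor product of the Pfaffian complex of $B$ and the Koszul complex of $q$. Thus $X$ is arithmetically Cohen--Macaulay and $\omega_X=\cO(2-n)$. Moreover $\Pic(X_\kbar)=\ZZ\cdot\cO(1)$; the lifting argument of \cite[\S2]{FM} works for every $p$.

Call a linear section $G_d\subset G$ \emph{good} if it is cut out by a $(6-d)$-dimensional space of $2$-forms whose projectivization misses $G^\vee$. The conormal spaces of $G$ consist of decomposable forms, so $G_d$ is smooth of dimension $d$. The section $G\cap\PP(\mu W)$ is good. Indeed, a decomposable equation would cut out a divisor singular along a plane, and the preimage of this plane in $\PP(W)$ would meet $X$. So either $X$ is a quadric section of a good $G_5$, or it is a double cover of a good $G_n$ with $\gamma_*\cO_X=\cO\oplus\cO(-1)$.

\begin{lemma}\label{present}
If $k$ is perfect and $\cO(1)$ is defined over $k$, then $X$ has a presentation over $k$. This applies when $k$ is finite.
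\end{lemma}

\begin{proof}
Embed $X$ by $\cO(1)$. By the shape of the resolution, the five Pfaffians span the smallest space of quadrics involved in all the linear syzygies of $X$. Hence $B$ is defined over $k$. By the structure theorem for Gorenstein ideals of height $3$ \cite{BE}, its ideal is generated by the Pfaffians of an alternating $5\times5$ matrix of linear forms over $k$. This matrix defines $\mu$. A kernel of dimension at least $2$ would give a singular point of $X$.
\end{proof}

\subsection{}\label{family}
Let $O$ be the vertex of the cone over $G$ in $\PP^{10}$, and let $C$ be the cone with $O$ removed. Let $M$ be the $\ZZ_{(p)}$-scheme of tuples consisting of a quadratic form $q$ with $q(O)$ invertible and $6-n$ linear forms $l_j$, whose zero scheme in $C$ is smooth of dimension $n$. It is open in an affine space. Every variety with a presentation over a field $k$ of characteristic $p$ is the fibre of the universal family at a $k$-point of $M$. To arrange $q(O)\neq0$, add a multiple of some $l_j^2$.

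We recall some facts over $\CC$ from \cite[\S3]{DK2}. The integral cohomology of $X$ is torsion-free and lies in even degrees. Outside degree $n$, it is rationally spanned by classes from $G$. In degree $n$ the Hodge numbers are $1,22,1$. The lattice $\Lambda=\gamma^*\CH^m(G)$ is primitive of rank $2$, with $\Lambda^\vee=\frac12\Lambda$. Its orthogonal complement, with $(-1)^m$ times the intersection form, is
\[
P\cong E_8^{2}\oplus U^{2}\oplus A_1^{2}.
\]

\section{Cohomology of even dimensional Gushel--Mukai varieties}

In this section the ground field $k$ is algebraically closed of characteristic $p$. For a smooth divisor $Y'\in|\cO_Y(e)|$ we use the sequences
\begin{gather}
0\to\Omega^i_Y(-a-e)\to\Omega^i_Y(-a)\to\Omega^i_Y(-a)|_{Y'}\to0,\label{s1}\\
0\to\Omega^{i-1}_{Y'}(-a-e)\to\Omega^i_Y(-a)|_{Y'}\to\Omega^i_{Y'}(-a)\to0.\label{s2}
\end{gather}

\begin{lemma}\label{AN}
Let $Y$ be a good section of $G$ or a GM variety $X$.
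\begin{enumerate}
\item $H^j(Y,\Omega^i_Y(-a))=0$ for $a>0$ and $i+j<\dim Y$.
\item The map $H^j(G,\Omega^i_G)\to H^j(Y,\Omega^i_Y)$ is bijective for $i+j<\dim Y$ and injective for $i+j=\dim Y$.
\item The Hodge numbers of $Y$ are the same as in characteristic $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Smooth projective Frobenius split varieties satisfy Akizuki--Nakano vanishing \cite{Pt}. Since $G$ is Frobenius split, (1) holds for $G$. The Hodge cohomology of $G$ is $\CH^\bullet(G)\otimes k$. By \eqref{s1}, \eqref{s2} and induction on $i$, assertions (1) and (2) pass to good sections and to $X$ of Mukai type.

If $X$ is of Gushel type, then $B\setminus\{O\}$ is the total space of $\cO(1)$ over $G_n$. So $\Omega^i_B|_X$ is an extension of $\gamma^*\Omega^{i-1}_{G_n}(-1)$ by $\gamma^*\Omega^i_{G_n}$. For $a\geq0$ and $i+j\leq n$ this gives
\begin{equation}\label{gushel}
H^j\bigl(\Omega^i_B(-a)|_X\bigr)=H^j\bigl(\Omega^i_{G_n}(-a)\bigr)\oplus H^j\bigl(\Omega^i_{G_n}(-a-1)\bigr).
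\end{equation}
Now (1) and (2) follow from \eqref{s2} for $X\subset B$. Finally, (2), Serre duality and the invariance of $\chi(\Omega^i_Y)$ under lifting give (3).
\end{proof}

It follows that the Hodge and de Rham cohomology sheaves of the family over $M$ are locally free and commute with base change. The Hodge spectral sequence degenerates, and the crystalline cohomology of each fibre is torsion-free.

\begin{lemma}\label{extra}
For a good section $G_d$, put $E_d(i,a)=H^{d-i}(G_d,\Omega^i(-a))$. Then $E_d(i,a)=0$ for $1\leq a\leq d-3$.
\end{lemma}

\begin{proof}
Let $s$ be a linear form cutting out a good $G_{d-1}\subset G_d$. By \eqref{s1}, \eqref{s2} and Lemma~\ref{AN}(1), the map $s\colon E_d(i,a)\to E_d(i,a-1)$ is injective whenever
\begin{equation}\label{restr}
H^{d-1-i}\bigl(G_d,\Omega^i(1-a)\bigr)\longrightarrow E_{d-1}(i,a-1)
\end{equation}
is surjective.

Take $a=1$. The middle Betti numbers of $G_3,G_4,G_5,G_6$ are $0,2,0,2$. So \eqref{restr} is surjective by Lemma~\ref{AN}, and $\dim E_d(i,0)\leq2$. Let $\eta\in E_d(i,1)$. It is killed by an $8$-dimensional space $S$ of $2$-forms containing the space $S_0$ of equations of $G_d$. Every hyperplane section of $G^\vee$ is integral and spans its hyperplane, so $\PP(S)\cap G^\vee$ has dimension $4$. Its join with $\PP(S_0)$ has dimension at most $10-d<7$. A general $s\in S$ therefore cuts out a good section, and $\eta=0$.

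For $a\geq2$, both $E_{d-1}(i,a-1)$ and $E_d(i,a-1)$ vanish by induction.
\end{proof}

\begin{proposition}\label{KS}
Let $X$ be the fibre at $x\in M(k)$. The map $\Lambda\otimes k\to H^m(X,\Omega^m_X)$ is injective, and its image is the kernel of the Kodaira--Spencer map
\[
H^m(X,\Omega_X^m)\longrightarrow\operatorname{Hom}\bigl(T_xM_k,\,H^{m+1}(X,\Omega_X^{m-1})\bigr).
\]
\end{proposition}

\begin{proof}
Injectivity is Lemma~\ref{AN}(2), and the classes in $\Lambda$ are horizontal.

We show next that $T_xM_k\to H^1(X,\cT_X)$ is onto. The space $T_xM_k$ maps onto $H^0(X,N_{X/C})$, and $H^1(X,\cO(1))=0$. So it is enough to prove $H^1(X,\gamma^*\cT_G)=0$. The Koszul complex of the $l_j$ resolves $\gamma_*\cO_X$, with $s$-th term a sum of copies of $\cO_G(-s)$ and $\cO_G(-s-1)$, for $s\leq2$. We thus need
\[
H^{1+s}(G,\cT_G(-s))=H^{1+s}(G,\cT_G(-s-1))=0.
\]
For $s=1,2$ this is Serre dual to Lemma~\ref{AN}(1). For $s=0$ it is proved for all $p$ in \cite[\S3]{FM}, following Demazure.

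Now let $\xi$ be killed by contraction with every $\tau\in H^1(X,\cT_X)$. Up to sign, the connecting maps of \eqref{s2} for $X\subset B$ are contraction with a class $e\in H^1(X,\cT_X(-2))$. Contractions commute up to sign. Hence $e^{m-1}\xi\in H^{n-1}(X,\Omega^1_X\otimes\omega_X)$ pairs to zero with every $\tau$, and it vanishes by Serre duality.

If $m=3$, then $H^4(\Omega^2_B(-2)|_X)=E_6(2,2)\oplus E_6(2,3)=0$ by \eqref{gushel}, so $e^2\xi=0$ implies $e\xi=0$. In both dimensions, then, $\xi$ comes from $H^m(\Omega^m_B|_X)$. This group comes from $G$: use $E_5(2,2)=0$ for Mukai type, and \eqref{gushel} with $E_n(m,1)=0$ for Gushel type.
\end{proof}

\section{Dual varieties and integral Hodge classes (characteristic $0$)}

\subsection{}
Let $K$ be a subfield of $\CC$. For a smooth projective $K$-scheme $Y$, define the finite group
\[
\sT^i(Y)=\operatorname{coker}\bigl(\CH^i(Y)\to H^{2i}(Y_\CC,\ZZ)\bigr)_{\mathrm{tors}}.
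\]
Put $t(Y)=\sum_i\log|\sT^i(Y)|\,z^i\in\mathbb R[z]$. By Bittner \cite{Bi}, the group $K_0(\mathrm{Var}_K)$ is generated by smooth projective varieties, subject to the blow-up relations. The blow-up and projective bundle formulas hold compatibly for Chow groups and cohomology. So $t$ extends additively to $K_0(\mathrm{Var}_K)$. Writing $\LL=[\mathbb A^1]$, we have $t(\LL a)=z\,t(a)$ and $t(1)=0$.

\subsection{}\label{EPW}
Let $X$ be a sixfold, or a fourfold of Mukai type, with a presentation over $K$. We may change $q$ by a Pl\"ucker quadric. Suppose that $q$ has corank one, with kernel $Kw_0$ and polar form $b$. If a $2$-form $y$ vanishes on $\mu w_0$, write $\mu^*y=b(w_y,-)$ and put $q'(y)=q(w_y)$. Define
\[
X_q'=\{y\in G^\vee:\ y(\mu w_0)=0,\ q'(y)=0\}.
\]
Let $E_X$ be the variety of such corank one forms $q$, together with a choice of one of the two rulings. We use the following facts, in which $A\subset\wedge^3V_6$ is the Lagrangian of $X$.

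\begin{enumerate}
\item[(a)] Over $\CC$, the variety $E_X$ is a dense open subset of the double EPW sextic $\tilde Y_A$ \cite[\S3]{DK1}, \cite[\S\S3--5]{DK3}.
\item[(b)] $\tilde Y_A$ is birational to a projective hyperk\"ahler fourfold of $K3^{[2]}$-type whose $H^2(1)$ has the same rational transcendental part as $H^n(X)(m)$. For smooth $\tilde Y_A$ this is \cite[Theorem~5.1]{DK2}. The singular case follows by continuity from the simultaneous resolution in \cite[\S\S3--4]{OG}.
\item[(c)] $X'_q$ is a smooth GM fourfold of Mukai type, with Lagrangian data $(V_6^\vee,q^\perp,A^\perp)$ \cite[Theorem~3.16 and Proposition~3.28]{DK1}. In particular, over $\CC$ its middle rational Chow motive is a twist of that of $X$ \cite[\S8]{FM0}.
\item[(d)] For general $q$, the canonical quadric of $X'_q$ is smooth \cite[Remark~2.2 and \S4]{PPZ}.
\end{enumerate}
The \emph{canonical quadric} of a fourfold of Mukai type is its intersection with $\PP(V_1\wedge V_5)$, where $V_1$ is the kernel of the $2$-form defining $W$.

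Call $q$ \emph{split} if it induces a hyperbolic form on $W/Kw_0$.

\begin{proposition}\label{dual}
If $q$ is split, then $|\sT^i(X)|=|\sT^{i-m+2}(X'_q)|$ for all $i$.
\end{proposition}

\begin{proof}
Write $X'=X'_q$, and let hats denote affine cones. We compute modulo $\ZZ[\LL]$ the class of
\[
I=\{(w,y)\in W\times\hat G^\vee:\ q(w)+y(\mu w)=0\}.
\]
Both projections are piecewise trivial over the strata used below, because hyperbolic forms, linear forms, and $2$-vectors of given rank have normal forms over every field.

Project first to $y$. If $y(\mu w_0)\neq0$, the fibre is an affine space. Otherwise its equation is $q(w+w_y)=q'(y)$. A hyperbolic form of rank $2h$ takes a nonzero value on a variety of class $\LL^{2h-1}-\LL^{h-1}$. For the value zero one adds $\LL^h$. Here $h=m+2$, and $w_0$ contributes a factor $\LL$. Hence $[I]\equiv\LL^{m+3}[\hat X']$, since $G^\vee$ and its hyperplane sections have classes in $\ZZ[\LL]$.

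Explicitly, let $g_r$ be the class of the section of $G^\vee$ by a $2$-vector of rank $r$. Then
\[
g_0=[G^\vee],\qquad g_4=1+\LL+2\LL^2+2\LL^3+\LL^4+\LL^5,\qquad g_2=g_4+\LL^4.
\]
Now project to $w$, and let $r$ be the rank of $\mu w$. The fibre has class $g_0-g_r$ if $q(w)\neq0$, and $1+(\LL-1)g_r$ if $q(w)=0$. The difference is $1-g_0+\LL g_r$. The rank strata of $W$ and the cone $\{q=0\}$ have classes in $\ZZ[\LL]$. On that cone, the strata of rank $0$ and $2$ are $\{0\}$ and $\hat X\setminus\{0\}$. Hence $[I]\equiv\LL(g_2-g_4)[\hat X]=\LL^5[\hat X]$.

It follows that $\LL^5(\LL-1)\bigl([X]-\LL^{m-2}[X']\bigr)\in\ZZ[\LL]$. Apply $t$ and divide by $z^5(z-1)$.
\end{proof}

\begin{corollary}\label{IHC}
The integral Hodge conjecture holds in all codimensions for complex GM fourfolds and sixfolds.
\end{corollary}

\begin{proof}
For fourfolds, codimension $2$ is Perry's theorem \cite{Pe}, and codimension $3$ follows from the existence of lines \cite[Theorem~4.7]{DK2}. For a sixfold, Proposition~\ref{dual} then gives $\sT^i(X)=0$. The rational Hodge conjecture is known \cite[\S5]{FM0}.
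\end{proof}

\section{Cycles over the fixed field of a Frobenius element}

\subsection{}
Identify $\overline{\QQ}_p$ with $\CC$. Let $K/\QQ_p$ be finite, with residue field of order $\kappa$. Choose a lift $\phi\in\operatorname{Gal}(\overline{\QQ}_p/K)$ of the geometric Frobenius. We call its fixed field $F$ a \emph{Frobenius field}. It has residue field $\FF_\kappa$, value group $\QQ$ and absolute Galois group $\hat\ZZ$. Its finite extensions are the fixed fields $F_r$ of $\phi^r$. They are unramified over $F$, are again Frobenius fields, and have trivial Brauer group.

Fix a prime $\lambda\neq p$ and an isomorphism $\overline{\QQ}_\lambda\cong\CC$. A smooth projective variety over $K$ is \emph{pure} if the eigenvalues of $\phi$ on its $\lambda$-adic cohomology in degree $j$ have absolute value $\kappa^{j/2}$, for all $j$. By the monodromy theorem, this depends only on the variety over $\overline{\QQ}_p$. Varieties with good reduction are pure.

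\begin{theorem}\label{descent}
Let $X$ be a pure GM sixfold, or a pure GM fourfold of Mukai type, with a presentation over a Frobenius field $F$. Then $\sT^i(X)=0$ for all $i$.
\end{theorem}

We first prove two lemmas.

\begin{lemma}\label{pure}
Let $X$ be a pure GM variety. Let $Y$ be a projective hyperk\"ahler variety of $K3^{[j]}$-type such that $H^2(Y,\QQ(1))$ and $H^n(X,\QQ(m))$ have isomorphic transcendental parts. Then $Y$ is pure.
\end{lemma}

\begin{proof}
The Andr\'e motives $h^2(Y)$ and $h^n(X)$ are abelian \cite{An1}, \cite[\S6]{FM0}. Hodge classes on abelian motives are motivated \cite{An2}. So the given isomorphism is Galois equivariant over a finite extension, and $H^2(Y)$ is pure. By \cite{Sc}, the motive of $Y$ lies in the Tannakian category generated by $h^2(Y)$. Thus $h^j(Y)$ is a summand of a tensor construction of weight $j$ on $h^2(Y)$.
\end{proof}

\begin{lemma}\label{points}
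Let $Y$ be a geometrically integral $F$-variety which is geometrically birational to a pure variety. Then $Y(F_r)$ is Zariski dense for all large $r$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is smooth and projective, of dimension $d$. As $F_r$ is henselian, one point suffices.

On the compactly supported cohomology of a variety of dimension $e$, Frobenius has weights at most $2e$. This follows from alterations and the weight spectral sequence. So the part of the cohomology of $Y$ of weight greater than $2d-2$ is a birational invariant. By purity, the Lefschetz number of $\phi^r$ on $Y$ is $\kappa^{rd}+O(\kappa^{r(d-1/2)})$. Fix $r$ for which it is nonzero, and replace $F$ by $F_r$.

Every flat projective model $\cY$ of $Y$ over $\cO_F$ comes from a finite extension of $K$ inside $F$. The trace formula for its nearby cycles writes the Lefschetz number as a sum over $\cY(\FF_\kappa)$. This finite set is therefore nonempty. By compactness there is a compatible system of points $y_\cY\in\cY(\FF_\kappa)$.

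Choose a valuation ring $V$ of $F(Y)$ dominating the union of the local rings at the $y_\cY$. Put $V'=V/\bigcap_jp^jV$. The generic point of $\operatorname{Spec}V'$ maps to a point $y\in Y$. We claim that the valuation ring $V'\cap F(y)$ has residue field $\FF_\kappa$.

Write an element of this ring as $s_0(y)/s_1(y)$, for sections $s_0,s_1$ of a line bundle on a model. Choose $j$ such that $s_1(y)$ divides $p^j$ in $V'$. Blowing up $(s_0,s_1,p^j)$ gives another model $\cY$. At $y_\cY$ this ideal is generated by $s_1$. So $s_0/s_1$ is regular there, and its residue lies in $\FF_\kappa$. This proves the claim.

In an algebraic closure of the henselization of $F(y)$, let $F'$ be the fixed field of a lift of Frobenius. Both $F$ and $F'$ are henselian with only unramified finite extensions, so they are tame. By \cite[Theorem~1.4]{Ku}, a tame field is existentially closed in a valued extension if the same holds for the residue fields and the value groups. Here the residue fields are equal, and $\QQ$ is existentially closed in every ordered abelian group containing it. Since $Y(F')\neq\emptyset$, we get $Y(F)\neq\emptyset$.
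\end{proof}

\subsection{}
We now prove Theorem~\ref{descent}. Let $\xi\in H^{2i}(X_\CC,\ZZ)$ have a nonzero multiple that is the class of a cycle over $F$. Then $\xi$ is Galois invariant. If it is the class of a cycle over $F_r$, the norm of this cycle has class $r\xi$. So it suffices to represent $\xi$ over $F_r$ for all large $r$.

By \ref{EPW}(a),(b) and the two lemmas, $E_X(F_r)$ is dense for large $r$. A point of it gives a corank one form whose nondegenerate part has trivial discriminant. Since $F_r$ has trivial Brauer group, this form is split. For a general such $q$, the fourfold $X'_q$ is pure and has smooth canonical quadric, by \ref{EPW}(c),(d). By Proposition~\ref{dual} we may therefore assume that $X$ is a fourfold with smooth canonical quadric.

The cases $i=0,1$ are clear, and $i=4$ follows from Lemma~\ref{points}. For $i=3$ we need a $1$-cycle of degree $1$. A hyperplane section of the canonical quadric has degree $2$. A split corank one quadric containing $X$ contains a $\PP^4$. The refined intersection of this $\PP^4$ with $B\subset\PP^8$ is a $1$-cycle of degree $5$ on $X$. Only $i=2$ remains.

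\subsection{}
We recall the results of \cite{PPZ}. There is a decomposition
\[
D^b(X_\CC)=\langle\Ku(X),\cO,\cU^\vee,\cO(1),\cU^\vee(1)\rangle .
\]
The numerical Grothendieck group $N_{\Ku}$ of $\Ku(X)$ is an even lattice for $(v,w)=-\chi(v,w)$. It contains a sublattice $\Lambda'\cong A_1^2$, whose Chern characters come rationally from $G$. The orthogonal complement of $\Lambda'$ is negative definite.

In \cite[\S\S2 and 4]{PPZ} a full numerical stability condition $\sigma$ on $\Ku(X)$ is constructed. Its central charge $Z$ is the orthogonal projection to $\Lambda'_{\mathbb R}$ followed by an isomorphism with $\CC$. Let $v$ be primitive with $v^2>0$, and let $\sigma'$ be $v$-generic and close to $\sigma$. Then the moduli space $M_{\sigma'}(v)$ is a projective hyperk\"ahler variety of $K3^{[j]}$-type and dimension $v^2+2$. Its $H^2$ is $v^\perp$ in the Mukai Hodge structure \cite[Theorem~1.5]{PPZ}. So it is pure, by Lemma~\ref{pure}.

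The stability condition $\sigma$ is invariant under $\operatorname{Gal}(\CC/F)$. Indeed, the blow-up of the canonical quadric is a conic bundle over a quadric threefold. One embeds $\Ku(X)$ in the derived category of modules over its even Clifford algebra, using pullback, Kuznetsov's Clifford functor, and mutations through tautological bundles. All of these are defined over $F$. Then $\sigma$ is induced by tilting at slopes given by degrees of Chern classes, and conjugation preserves these degrees.

\subsection{}
By Corollary~\ref{IHC}, $\xi$ is the class of a cycle $\sum n_jS_j$ over $\CC$. Let $v\in N_{\Ku}$ be the projection of $-\sum n_j[\cO_{S_j}]$. The map $c_2\colon N_{\Ku}\to H^4(X_\CC,\ZZ)/\Lambda$ is additive, kills $\Lambda'$, and sends $v$ to $\xi$. The class $v$ is Galois invariant, because $\mathrm{ch}(v)+\xi$ comes rationally from $G$. It suffices to realize some element of $v+\Lambda'$ by a complex on $X_{F_r}$, for all large $r$.

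The lattice $\Gamma=Z(N_{\Ku})\cong\ZZ^2$ satisfies $2\Gamma\subset Z(\Lambda')$. After adding an element of $\Lambda'$, we may assume that $v^2>16$ and that $Z(v)$ is primitive or twice a primitive vector of $\Gamma$. If $v$ is divisible by $2$, it suffices to realize $v/2$. So we may assume that $v$ is primitive, that $v^2>4$, and that $Z(v)$ is as before.

Choose $\sigma'$ so close to $\sigma$ that, for objects of class $v$, $\sigma$-stability implies $\sigma'$-stability, which implies $\sigma$-semistability. We claim that the open set $Y\subset M_{\sigma'}(v)$ of $\sigma$-stable objects is nonempty.

An object outside $Y$ is a nonsplit extension of two $\sigma$-stable objects, with classes $w_1,w_2$ satisfying $Z(w_1)=Z(w_2)=Z(v)/2$. These classes are distinct, as $v$ is primitive. So the relevant $\operatorname{Ext}^1$ has dimension $(w_1,w_2)$. Since $w_1-w_2\in\ker Z$, we have
\[
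4(w_1,w_2)=v^2-(w_1-w_2)^2>4.
\]
For fixed $w_1,w_2$, these extensions form a family of dimension at most
\[
(w_1^2+2)+(w_2^2+2)+(w_1,w_2)-1=v^2+3-(w_1,w_2)<v^2+2.
\]
Countably many such families cannot cover $M_{\sigma'}(v)$. This proves the claim.

Simple complexes on $X$ without negative self-extensions form a $\mathbb G_m$-gerbe over an algebraic space locally of finite type over $F$ \cite{Li}. Over $\CC$, the variety $Y$ is an open subspace of this space. It is Galois invariant, so it descends to $F$. By Lemma~\ref{points} it has an $F_r$-point for all large $r$. As the Brauer group of $F_r$ is trivial, this point comes from a complex on $X_{F_r}$ of class $v$. This proves Theorem~\ref{descent}. \qed

\section{Families of motives and the period map}

\subsection{}
The lattice $P$ is not unimodular at $2$, so we enlarge it. Let $D=D_6$ be the orthogonal complement of $A_1^2$ in $E_8$. Gluing $P$ and $D$ along their discriminant groups gives the even unimodular lattice $\mathrm{II}_{26,2}$. Gluing $P$ and $\Lambda$ gives $H^n(X,\ZZ)$.

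By the theory of elementary divisors, there is an isomorphism of groups $\Lambda\oplus\ZZ^4\cong D$ which carries $\Lambda^\vee\oplus\ZZ^4$ to $D^\vee$ and matches the two gluings. We fix one. It identifies the group $H^n(X,\ZZ)\oplus\ZZ^4$ with the lattice glued from $P$ and $D$. So over $M$ we have a system of realizations
\[
\bH=H^n(m)\oplus\mathbf 1^{4}
\]
whose Betti realization carries a flat quadratic form of type $\mathrm{II}_{26,2}$. It contains $D$ as a constant subobject.

\subsection{}\label{shimura}
Fix an odd prime $\nu\neq p$. Let $S$ be the integral canonical model over $\ZZ_{(p)}$ of the Shimura variety of $\mathrm{SO}(\mathrm{II}_{26,2})$ with full level $\nu$. Its complex points classify Hodge lattices of K3 type isometric to $\mathrm{II}_{26,2}$, with a level structure. These objects have no nontrivial automorphisms. The following facts hold for all $p$; see \cite{MP}, \cite{KM} and \cite[\S\S4.1--4.3]{AGHM}.

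\begin{enumerate}
\item[(S1)] There is a finite \'etale surjection $\tilde S\to S$ and an abelian scheme $\cA$ over $\tilde S$. The tautological realizations $\bL_?$ (Betti, $\ell$-adic, de Rham, crystalline) are self-dual. They are local direct summands of $\End(H^1_?(\cA))$. The induced filtration of $\bL_{\mathrm{dR}}$ has graded pieces of ranks $1,26,1$ in degrees $-1,0,1$, and $\Fil^1=(\Fil^0)^\perp$.
\item[(S2)] An endomorphism is \emph{special} if its realizations lie in the $\bL_?$. Over a connected base this can be tested at one geometric point. The group $L(\cA_x)$ of special endomorphisms at a point $x$ is positive definite. The locus in the formal neighbourhood of $x$ to which a special endomorphism extends is defined by one equation.
\item[(S3)] Let $x$ have finite residue field. Suppose that the dimension of the space of Tate classes in $\bL_{\ell,x}[1/\ell]$ is independent of $\ell$, using $\bL_{\mathrm{crys}}$ for $\ell=p$. Then this space is $L(\cA_{\bar x})\otimes\QQ_\ell$ \cite[Theorem~6.4]{MP}, \cite[Appendix~A]{KM}.
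\end{enumerate}

The next proposition adapts \cite[\S5]{MP} and \cite[\S\S6--7]{FM}.

\begin{proposition}\label{period}
There are a finite \'etale surjection $\tilde M\to M$, a morphism $\tilde M\to\tilde S$, and compatible isomorphisms $u_?\colon\bH_?\to\bL_?$ over $\tilde M$ of the integral Betti, $\ell$-adic, filtered de Rham and crystalline realizations.
\end{proposition}

\begin{proof}
Let $M'\to M$ be the finite \'etale cover of level $\nu$ structures on $\bH$. We have a period map $\iota\colon M'_\CC\to S_\CC$, algebraic by Borel's theorem, and an isometry $u_B$.

At each point $s$, the map $u_{B,s}$ is a Hodge class on an abelian motive \cite[\S6]{FM0}, hence is motivated. Its conjugate by $\alpha\in\Aut(\CC)$ is therefore a Hodge isometry $\bH_{\alpha s}\to\bL_{\alpha\iota(s)}$. The \'etale realization shows that it is integral and respects level structures. So $\iota(\alpha s)=\alpha\iota(s)$, and the conjugate is $u_{B,\alpha s}$. Thus $\iota$, the $u_\ell$ and $u_{\mathrm{dR}}$ descend to $\QQ$.

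The prime-to-$p$ \'etale realizations of $\bH$ are lisse on $M'$. So $\iota$ extends over $\ZZ_{(p)}$ by the extension property of $S$. Put $\tilde M=M'\times_S\tilde S$. For $\ell\neq p$, the map $u_\ell$ extends by normality.

Let $y$ be a point of $\tilde M$ with values in the Witt vectors of a finite field. Motivated classes respect the $p$-adic comparison isomorphisms; see \cite[\S11]{IIK} for the compatibilities among these. Hence $u_{\mathrm{dR},y}=D_{\mathrm{crys}}(u_{p,y})$, which commutes with Frobenius.

Breuil--Kisin modules give a tensor functor $T\mapsto\mathbb D(T)\subset D_{\mathrm{crys}}(T[1/p])$ on crystalline Galois lattices. If crystalline cohomology is torsion-free, this functor recovers it from \'etale cohomology \cite[Theorem~14.6(iii)]{BMS}. This applies to $\bH_y$ and to $H^1(\cA_y)$. The latter case gives $\mathbb D(\bL_{p,y})\subset\bL_{\mathrm{crys},y}$. Both lattices are self-dual, so they are equal. Thus $u_{\mathrm{dR},y}$ is an integral isomorphism.

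As $\tilde M$ is smooth, every closed point of its special fibre lifts to such a $y$. So neither $u_{\mathrm{dR}}$ nor its inverse has a pole along that fibre. The extended map respects connections and filtrations, and gives an isomorphism of crystals. It commutes with Frobenius because it does so at all closed points.
\end{proof}

From now on we identify $\bH$ with $\bL$. The elements of $D$ are Hodge classes on every lift to characteristic $0$. So $D\subset L(\cA_x)$ at every geometric point $x$ of $\tilde M$.

\section{Special endomorphisms and their deformations}

\begin{proposition}\label{special}
Let $k$ be finitely generated over $\FF_p$, and let $x\in\tilde M(k)$. For every prime $\ell$, the integral Tate classes in $\bL_{\ell,x}$ are the elements of $L(\cA_{\bar x})\otimes\ZZ_\ell$. For $\ell\neq p$, the representation $\bL_{\ell,x}[1/\ell]$ is semisimple.
\end{proposition}

\begin{proof}
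We use the theorems of Tate, Zarhin and Mori on abelian varieties, and de Jong's version for $\ell=p$ \cite[Theorem~2.6]{dJ}. They give semisimplicity. They also show that, after a finite extension of $k$, a given Tate class $c$ lies in $\End(\cA_x)\otimes\ZZ_\ell$.

Spread $x$ out over a smooth connected $\FF_p$-scheme, and choose a closed point $y$. The characteristic polynomial of Frobenius on $\bH_{\ell,y}$ is independent of $\ell$, including $\ell=p$, by Deligne and Katz--Messing. Frobenius is semisimple, so (S3) applies. Thus $c$ specializes into $L(\cA_{\bar y})\otimes\QQ_\ell$. By (S2), the group $\End(\cA_{\bar x})/L(\cA_{\bar x})$ embeds in the torsion-free group $\End(\cA_{\bar y})/L(\cA_{\bar y})$. Hence $c\in L(\cA_{\bar x})\otimes\ZZ_\ell$.
\end{proof}

\subsection{}
Let $x\in\tilde M(\kbar)$. Put $\breve W=W(\kbar)$, and let $R=\breve W[[t_1,\dots,t_e]]$ be the deformation ring of $\tilde M$ at $x$, with maximal ideal $\mathfrak m$. For $f\in L(\cA_x)$, let $g_f\in\mathfrak m$ be the equation given by (S2).

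An endomorphism which is divisible by a prime in the corresponding realization is itself divisible by that prime. So $L(\cA_x)/D$ is torsion-free, by \ref{family} and Proposition~\ref{KS}.

\begin{theorem}\label{regular}
If $f\notin D+pL(\cA_x)$, then $R/(g_f)$ is regular and flat over $\breve W$.
\end{theorem}

\begin{proof}
Let $E$ be the value of $\bL_{\mathrm{dR}}$ at $t=0$, with its filtration and its Frobenius $\varphi$ on $E[1/p]$. Put $D'=D\otimes\breve W$. Dieudonn\'e theory for $\cA_x$ and (S1) give $\varphi(\Fil^jE)\subset p^jE$, also for $p=2$. Since $\varphi$ is an isometry, the maps $p^{-j}\varphi$ take a basis adapted to the filtration to a basis of $E$.

\emph{Step 1: $f\notin D'+pE$.} Let $d_1,\dots,d_6$ be a basis of $D$. These vectors are fixed by $\varphi$. They are independent in $\gr^0E/p$ by Proposition~\ref{KS}. So modulo $p$ they are independent of the line $p\varphi(E)$. Suppose $f=\sum c_jd_j+py$. From $\varphi f=f$ we get
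\[
p\varphi(y)\equiv\sum(c_j-c_j^p)\,d_j\pmod p.
\]
Hence each $c_j$ reduces to an element of $\FF_p$. Then $f\in D+pE$, so $f\in D+pL(\cA_x)$. This is excluded.

\emph{Step 2: $g_f\notin\mathfrak m^2$.} Otherwise $f$ extends over every $\kbar[\epsilon]$-point of $R$, and over $\breve W/p^2$ at $t=0$. Endomorphisms preserve the Hodge filtration. So the first property shows that the image of $f$ in $\gr^0E/p$ is killed by the Kodaira--Spencer map. By Proposition~\ref{KS}, $f\in D'+\Fil^1E+pE$. The second property gives $f\in\Fil^0E+p^2E$. Together they give
\[
f\in D'+\Fil^1E+p\Fil^0E+p^2E .
\]
Applying $\varphi$ yields $f\in D'+pE$, contrary to Step~1.

\emph{Step 3: $p\nmid g_f$.} Otherwise $f$ extends over $R/p$, and gives a horizontal section of $\bL_{\mathrm{dR}}\otimes R/p$ lying in $\Fil^0$. The Kodaira--Spencer map on $\gr^0/D$ is injective at the closed point, hence injective over $R/p$. So $f=c\,\omega+d$, where $\omega$ generates $\Fil^1$, $c\in R/p$ and $d\in D\otimes R/p$.

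Differentiating shows that $c\nabla\omega$ vanishes modulo $\Fil^1$ and $D$. By self-duality and Proposition~\ref{KS}, the partial derivatives of $\omega$ span a subspace of dimension $20$ in $\gr^0$ at the closed point. As $D$ has rank $6$, we get $c=0$. This again contradicts Step~1.
\end{proof}

\begin{lemma}\label{arc}
Let $h$ be a nonzero element of a regular local ring of positive dimension. The ring has a quotient which is a discrete valuation ring and in which $h\neq0$.
\end{lemma}

\begin{proof}
If the dimension is at least $2$, choose regular parameters $x_1,x_2,\dots$. The ideals $(x_1-x_2^j)$ are distinct primes with regular quotient, and only finitely many contain $h$. Conclude by induction.
\end{proof}

\section{The integral Tate conjecture over $\kbar$ and over finite fields}

We use that specialization of cycles respects $\ell$-adic and crystalline cycle classes; for the latter see \cite{GM}.

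\begin{proof}[Proof of Theorem~\ref{main}(1)]
After a finite extension of $k$, the variety $X$ is the fibre at some $x\in\tilde M(k)$.

Suppose $i\neq m$. Lift $X_\kbar$ to $\breve W$, and embed $\breve W$ in $\CC$. By Corollary~\ref{IHC}, the integral cohomology of the lift has dual bases of cycle classes in degrees $2i$ and $2n-2i$. Their specializations have the same intersection numbers. So they are bases of $\ell$-adic cohomology, and of crystalline cohomology, which is torsion-free. Their $\ZZ_\ell$-span contains all Tate classes, also for $\ell=p$.

Suppose $i=m$. Proposition~\ref{special} gives semisimplicity. It also reduces us to showing that each $f\in L(\cA_{\bar x})$ is the sum of a cycle class and a vector of $\ZZ^4$. This is clear for $f\in D$. So we may take $f$ to lift a basis vector of $L(\cA_{\bar x})/D$.

By Theorem~\ref{regular} and Lemma~\ref{arc}, the pair $(X_\kbar,f)$ lifts to a finite extension of $\breve W$. On the generic fibre, $f$ is an integral Hodge class in $H^n(m)\oplus\ZZ^4$. Its first component is the class of a cycle by Corollary~\ref{IHC}. This cycle can be chosen over a further finite extension, and we specialize it.
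\end{proof}

\subsection{}
Let $N$ be the image of $\CH^m(X_\kbar)$ in the product of the $\ell$-adic and crystalline cohomology groups. We have shown that $L(\cA_{\bar x})=N_0\oplus\ZZ^4$ for a subgroup $N_0\subset N$, and that $N_0\otimes\ZZ_\ell$ is the group of Tate classes for every $\ell$.

In fact $N_0=N$. The intersection form is nondegenerate on $\Lambda$ and definite on its complement in $N_0$. So the intersection numbers of a cycle with $N_0$ determine an element of $N_0\otimes\QQ$ with the same class in every realization. This element is integral at every prime.

\begin{proof}[Proof of Theorem~\ref{main}(2) for finite $k$]
By Lemma~\ref{present}, $X$ is the fibre at a point $x\in M(k)$.

Consider a lift of $x$ to the integers of a $p$-adic field $K$ with residue field $k$. If $n=4$, assume that its generic fibre is of Mukai type. Let $\xi$ be a Galois invariant algebraic class on the geometric generic fibre. A multiple of $\xi$ is the class of a cycle over $K$. By Theorem~\ref{descent}, $\xi$ itself is the class of a cycle over a Frobenius field of $K$. This cycle is defined over a finite extension of $K$ with residue field $k$. So it specializes to a cycle on $X$.

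For $i\neq m$, apply this to any such lift and to the bases used in the previous proof.

For $i=m$, let $N'\subset N$ be the group of Galois invariants. Then $\Tate^m_\ell(X/k)\subset N'\otimes\ZZ_\ell$ for every $\ell$. The group $N'/\Lambda$ is saturated in the free group $N/\Lambda$. So it suffices to find a lift as above for each $\xi\in N'$ with $\xi\notin\Lambda+pN$.

Lift $x$ to $\tilde M(\kbar)$. Its deformation ring is $R=\breve W[[t]]$, where $W(k)[[t]]$ is the completed local ring of $M$ at $x$. Let $\sigma$ be the Frobenius of $\kbar/k$, acting on the coefficients. Regard $\xi$ as a special endomorphism and put $g=g_\xi$.

We claim that $(g)$ is stable under $\sigma$. By Theorem~\ref{regular}, it is a prime ideal not containing $p$. It is therefore determined by its zeros in finite extensions of $\breve W$. Such a point is a zero exactly when $\xi$ is the specialization of an algebraic class on the geometric generic fibre. One direction was shown above. Conversely, an algebraic class gives an endomorphism of the generic Kuga--Satake variety. It extends to the abelian scheme, and it reduces to $\xi$ because the $\ell$-adic realizations agree. This description of the zeros is invariant under $\sigma$, which proves the claim.

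The map $u\mapsto u/\sigma(u)$ on $R^\times$ is surjective, by Lang's theorem and successive approximation. So we may take $g\in W(k)[[t]]$. Then $W(k)[[t]]/(g)$ is a regular local ring with residue field $k$, in which $p\neq0$.

If $n=4$, the locus of Gushel type is $l_1(O)=l_2(O)=0$. It has codimension $2$, so we may assume that $l_1(O)$ is nonzero modulo $g$. Apply Lemma~\ref{arc} with $h=p\,l_1(O)$ if $n=4$, and with $h=p$ if $n=6$. This gives a lift of the required kind to which $\xi$ extends. The lifted class is Galois invariant, because specialization in $\ell$-adic cohomology is equivariant.
\end{proof}

\section{The integral Tate conjecture over infinite fields}

\begin{lemma}\label{small}
Let $X$ have a presentation over an arbitrary field. For $j\leq m-2$, the degree is an isomorphism $\CH_j(X)[\frac12]\to\ZZ[\frac12]$.
\end{lemma}

\begin{proof}
Consider $\rho\colon\PP_X(\cU)\to\PP(V_5)$, and let $h$ be the hyperplane class of $X$. Each fibre of $\rho$ is the zero scheme of a quadratic form on a projective space of dimension at least $n-2$. After a tower of quadratic extensions, any quadratic form is the sum of a hyperbolic form and a form of rank at most $1$. It follows that, with $2$ inverted, $\CH_j$ of each fibre is $\ZZ[\frac12]$ via the degree, for $j\leq m-2$.

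If $n=4$, the generic fibre is a conic. The refined pullback of a closed point, cut by $h$, has degree $2$ on the fibre over that point. So the image of $h\cdot\rho^*[\mathrm{pt}]$ generates $\CH_0(X)[\frac12]$.

If $n=6$, then $\rho$ is a flat family of quadric threefolds. By localization and noetherian induction, $\CH_j(\PP_X(\cU))[\frac12]$ is generated by products of powers of $h$ and classes from $\PP(V_5)$. Hence $\CH_j(X)[\frac12]$ is generated by $\gamma^*\CH_j(G)$, whose generator has degree $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2) for $\ell\nmid2p$]
By taking norms, we may pass to a maximal extension of $k$ of degree prime to $\ell$. This field is perfect. The obstruction to defining $\cO(1)$ is killed by $n-2$, so it vanishes there. Thus Lemma~\ref{present} applies.

The classes from $G$, modulo numerical equivalence, form a unimodular lattice over $\ZZ_{(\ell)}$. Choose dual bases $a_j,b_j$. Let $T$ be the Chow motive with $\ZZ_{(\ell)}$-coefficients cut out by the projector $\Delta_X-\sum a_j\times b_j$. Its complement is a sum of Tate motives, so it suffices to treat $T$. The geometric cohomology of $T$ is torsion-free and lies in degree $n$.

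By Lemma~\ref{small}, $\CH_j(T)=0$ for $j<m-1$ over every field extension. Over a perfect field, and with $p$ inverted, this implies that $T$ is a direct summand of the motive of a smooth projective scheme $Y$, twisted $m-1$ times \cite[Theorem~3.2.1]{BS}. So $\CH^m(T)$ is a summand of $\Pic(Y)\otimes\ZZ_{(\ell)}$. The corresponding projector on $Y$ kills $H^0(Y_\kbar,\mu_\ell)$ and $H^1(Y_\kbar,\mu_\ell)$. The Kummer and Hochschild--Serre sequences then show that
\[
\CH^m(T)/\ell\longrightarrow H^n(T_\kbar,\mu_\ell^{\otimes m})
\]
is injective. Hence the image of $\CH^m(T)\otimes\ZZ_\ell$ in cohomology is saturated. By part (1) and a norm argument, it contains a nonzero multiple of each of the given invariant classes. So it contains the classes themselves.
\end{proof}

\begin{proposition}\label{counter}
Let $X$ be the generic fibre of the family over $M_{\FF_p}$. Every $0$-cycle on $X$ has even degree. So the map in Theorem~\ref{main}(2) is not surjective for $\ell=2$ and $i=n$.
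\end{proposition}

\begin{proof}
The total space of the family is open in a vector bundle over $C$, and $C$ is a line bundle over $G$. So $\gamma^*\colon\CH^n(G)\to\CH^n(X)$ is surjective. Finally, $\gamma_*[X]=2\,c_1(\cO_G(1))^{6-n}$.
\end{proof}

\begin{thebibliography}{AGHM}

\bibitem[An1]{An1} Y.~Andr\'e, \emph{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. 305 (1996).

\bibitem[An2]{An2} Y.~Andr\'e, \emph{Pour une th\'eorie inconditionnelle des motifs}, Publ. Math. IH\'ES 83 (1996).

\bibitem[AGHM]{AGHM} F.~Andreatta, E.~Goren, B.~Howard, K.~Madapusi Pera, \emph{Faltings heights of abelian varieties with complex multiplication}, Ann. of Math. 187 (2018).

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).

\bibitem[Bi]{Bi} F.~Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004).

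\bibitem[BS]{BS} M.~Bondarko, V.~Sosnilo, \emph{On Chow-weight homology of geometric motives}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem[BCP]{BCP} L.~Borisov, A.~C\u{a}ld\u{a}raru, A.~Perry, \emph{Intersections of two Grassmannians in $\PP^9$}, J. Reine Angew. Math. 760 (2020).

\bibitem[BE]{BE} D.~Buchsbaum, D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977).

\bibitem[CP]{CP} F.~Charles, A.~Pirutka, \emph{La conjecture de Tate enti\`ere pour les cubiques de dimension quatre}, Compos. Math. 151 (2015).

\bibitem[DK1]{DK1} O.~Debarre, A.~Kuznetsov, \emph{Gushel--Mukai varieties: classification and birationalities}, Algebr. Geom. 5 (2018).

\bibitem[DK2]{DK2} O.~Debarre, A.~Kuznetsov, \emph{Gushel--Mukai varieties: linear spaces and periods}, Kyoto J. Math. 59 (2019).

\bibitem[DK3]{DK3} O.~Debarre, A.~Kuznetsov, \emph{Double covers of quadratic degeneracy and Lagrangian intersection loci}, Math. Ann. 378 (2020).

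\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998).

\bibitem[De]{De} P.~Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, Lecture Notes in Math. 868 (1981).

\bibitem[FM]{FM} L.~Fu, B.~Moonen, \emph{The Tate conjecture for even dimensional Gushel--Mukai varieties in characteristic $p\geq5$}, arXiv:2207.01122.

\bibitem[FM0]{FM0} L.~Fu, B.~Moonen, \emph{Algebraic cycles on Gushel--Mukai varieties}, \'Epijournal G\'eom. Alg\'ebrique (2024), arXiv:2207.01118.

\bibitem[GM]{GM} H.~Gillet, W.~Messing, \emph{Cycle classes and Riemann--Roch for crystalline cohomology}, Duke Math. J. 55 (1987).

\bibitem[IIK]{IIK} K.~Ito, T.~Ito, T.~Koshikawa, \emph{CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture}, Forum Math. Sigma 9 (2021).

\bibitem[KM]{KM} W.~Kim, K.~Madapusi Pera, \emph{2-adic integral canonical models}, Forum Math. Sigma 4 (2016); erratum to the appendix, ibid. 8 (2020).

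\bibitem[Ku]{Ku} F.-V.~Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. Reine Angew. Math. 719 (2016).

\bibitem[KP]{KP} A.~Kuznetsov, A.~Perry, \emph{Categorical cones and quadratic homological projective duality}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem[Li]{Li} M.~Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).

\bibitem[MP]{MP} K.~Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. 201 (2015).

\bibitem[OG]{OG} K.~O'Grady, \emph{Double covers of EPW-sextics}, Michigan Math. J. 62 (2013).

\bibitem[Og]{Og} A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque 64 (1979).

\bibitem[Pe]{Pe} A.~Perry, \emph{The integral Hodge conjecture for two-dimensional Calabi--Yau categories}, Compos. Math. 158 (2022).

\bibitem[PPZ]{PPZ} A.~Perry, L.~Pertusi, X.~Zhao, \emph{Stability conditions and moduli spaces for Kuznetsov components of Gushel--Mukai varieties}, Geom. Topol. 26 (2022).

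\bibitem[Pt]{Pt} A.~Petrov, \emph{Decomposition of de Rham complex for quasi-$F$-split varieties}, arXiv:2502.13356.

\bibitem[Sc]{Sc} U.~Schlickewei, \emph{On the Andr\'e motive of certain irreducible symplectic varieties}, Geom. Dedicata 156 (2012).

\bibitem[Wi]{Wi} O.~Wittenberg, \emph{Sur une conjecture de Kato et Kuzumaki concernant les hypersurfaces de Fano}, Duke Math. J. 164 (2015).

\end{thebibliography}

\end{document}
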